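\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Inj}{\mathsf{Inj}}
\newcommand{\III}{\mathfrak{i}}
\newcommand{\AAA}{\mathfrak{a}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ooo}{\mathcal{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\lra}{\longrightarrow}

\title{A flabby sheaf of Hochschild complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lowen's theorem that the Hochschild complexes of the quasi-compact opens of a scheme are, up to quasi-isomorphism, the sections of a sheaf of $B_\infty$-algebras which is acyclic on these opens. Our sheaf consists of the local Hochschild cochains on the category of injective modules. It is flabby, and the proof applies to every open subset of every ringed space over a field. So does the resulting local to global spectral sequence.
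\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$. Lowen and Van den Bergh \cite{LV} attach to a scheme $X$ over $k$, and more generally to a space with a sheaf of $k$-algebras $\ooo_X$, a Hochschild complex $\CC(X,\ooo_X)$. This complex is a $B_\infty$-algebra \cite{GJ,Keller}, and we write $\cong$ for isomorphism in the homotopy category of such algebras. The main theorem of \cite{Lowen} says that a scheme $X$ carries a sheaf $\CC$ of $B_\infty$-algebras with the following properties for every quasi-compact open $U$:
\begin{enumerate}
\item $\CC(U)\cong\CC(U,\ooo_U)$;
\item $H^i(U,\CC^p)=0$ for $i>0$ and all $p$, so that $R\Gamma(U,\CC)=\CC(U)$.
\end{enumerate}
For quasi-compact $X$, this gives a spectral sequence
$$E_2^{p,q}=H^p(X,\mathbf{H}^q\CC)\Rightarrow H^{p+q}\CC(X).$$
We reprove these statements, and obtain them for all ringed spaces $X$ over $k$ and all opens $U$ (Theorem \ref{main}).

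The proof in \cite{Lowen} rests on the computation of $\CC(X,\ooo_X)$ from a basis of affine opens \cite[Theorem 7.3.1]{LV}. It builds a system of bases stable under several operations, takes a colimit over this system, verifies glueing for finite coverings, and sheafifies by way of the site of quasi-compact opens. None of these steps is needed below. We start from the Hochschild complex of the category of injective $\ooo_X$-modules and \emph{read each $\Hom$ and each tensor product in its formula as a sheaf}. The result $\CC$ is a sheaf of $B_\infty$-algebras by construction, and the tensor-Hom adjunction shows that it is flabby. Property (1) then comes down to the exactness of one bar complex. This holds because an injective module stays injective when it is restricted to an open subset and pushed forward again (Proposition \ref{res}). Apart from textbook homological algebra, the only input is the description of $\CC(X,\ooo_X)$ by injectives, which is given in \cite[\S 7.1]{LV} as an equivalent form of the definition.

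Several ideas used here have earlier sources. Injective modules are used in \cite[\S 7.9]{LV} to obtain Mayer--Vietoris sequences on arbitrary ringed spaces; see also \cite{Lowen2}. The model for a sheaf of local cochains is the sheaf of polydifferential operators on a smooth scheme. That sheaf is not acyclic in general, and passing to its derived sections while keeping the algebraic structure takes a further construction \cite[Appendix B]{VdB}. Our comparison of bar complexes adapts a familiar argument for rings: a flat epimorphism $A\to B$ is a homological epimorphism \cite[Corollary 4.7]{GL}, and for such a map $HH^*(B)=H^*(A,B)$ \cite[\S 5]{SA}. Comparisons between local and global Hochschild \emph{chains} of algebras of smooth functions are due to Teleman and others; see \cite{Pflaum}. A different approach is taken by Farr \cite{Farr}, who in characteristic zero studies the centre of $\ooo_X$ as an $\mathbb{E}_2$-algebra in the $\infty$-category of dg sheaves.

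We derive the spectral sequence from (1) and (2) as in \cite{Lowen}. For general ringed spaces, a construction of it through hypercoverings, by Lowen and Van den Bergh, is announced in the introduction of that paper. We do not know of a published version.

\section{The presheaf of Hochschild complexes of injectives}

\subsection{The Hochschild complex of a ringed space}\label{def}
Let $X$ be a topological space with a sheaf of $k$-algebras $\ooo_X$, and let $\Mod(X)$ be the category of sheaves of right $\ooo_X$-modules. A \emph{$k$-sheaf} is a sheaf of $k$-vector spaces. All tensor products are over $k$, and are therefore exact.

A $k$-linear category $\AAA$ has the Hochschild complex
\begin{equation}\label{hoch}
\CC^p(\AAA)=\prod_{A_0,\dots,A_p\in\AAA}\Hom_k\bigl(\AAA(A_{p-1},A_p)\otimes\dots\otimes\AAA(A_0,A_1),\,\AAA(A_0,A_p)\bigr).
\end{equation}
Its $B_\infty$-structure is given by the differential, the cup product and the braces \cite{GJ,Keller}. We only need to know that these operations are signed sums of substitutions of the given cochains, and of the composition law of $\AAA$, into one another. In particular, restriction of cochains to a full subcategory is a $B_\infty$-morphism.

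The complex $\CC(X,\ooo_X)$ is the Hochschild complex of the abelian category $\Mod(X)$. The Hochschild complex of any $k$-linear abelian category with enough injectives is isomorphic, in the homotopy category of $B_\infty$-algebras, to the complex \eqref{hoch} of its full subcategory of injectives \cite[Theorem 6.6]{LV}. Thus
\begin{equation}\label{definj}
\CC(X,\ooo_X)\cong\CC(\III),\qquad\text{where }\III=\Inj\,\Mod(X).
\end{equation}
Following \cite[\S 2.5]{LV}, we form sums and products over the objects of $\III$ in a universe in which $\III$ is small. By Baer's criterion, injective sheaves remain injective in that universe. Remark \ref{small} explains how to return to the original one.

\subsection{The presheaf $U\mapsto\CC(\III_U)$}
Let $j_U\colon U\to X$ be the inclusion of an open subset. Restriction to $U$ and the direct image $j_{U*}$ both have exact left adjoints, so both preserve injectives. Since $(j_{U*}E)|_U=E$, the functor $j_{U*}$ identifies $\Inj\,\Mod(U)$ with a full subcategory $\III_U\subset\III$. Applying \eqref{definj} to $U$ gives
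\begin{equation}\label{defU}
\CC(U,\ooo_U)\cong\CC(\III_U).
\end{equation}
For $V\subset U$ we have $\III_V\subset\III_U$, so $U\mapsto\CC(\III_U)$ is a presheaf of $B_\infty$-algebras.

For $I,J\in\III$ and $V$ open, put
$$\aaa(I,J)=\sHom_{\ooo_X}(I,J),\qquad J_V=j_{V*}(J|_V)\in\III_V.$$
By adjunction, restriction of morphisms to $V$ is a bijection
\begin{equation}\label{rep}
\III(I,J_V)=\aaa(I,J)(V).
\end{equation}
For $V'\subset V$, the canonical map $J_V\to J_{V'}$ corresponds under \eqref{rep} to restriction of sections. Let $\aaa(V)$ be the $k$-linear category with the objects of $\III$ and the morphism spaces $\aaa(I,J)(V)$. As $J_V=J$ for $J\in\III_V$, formula \eqref{rep} makes $\III_V$ a full subcategory of $\aaa(V)$.

\section{The sheaf of local Hochschild cochains}

\subsection{The sheaf $\CC$}\label{thesheaf}
For $p\geq0$, define the $k$-sheaf
\begin{equation}\label{sheaf}
\CC^p=\prod_{I_0,\dots,I_p\in\III}\sHom_k\bigl(\aaa(I_{p-1},I_p)\otimes\dots\otimes\aaa(I_0,I_1),\,\aaa(I_0,I_p)\bigr),
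\end{equation}
where an empty tensor product is the constant sheaf $k$. By the universal property of the tensor product of sheaves, a section $\varphi\in\CC^p(U)$ is a family of Hochschild cochains $\varphi_V\in\CC^p(\aaa(V))$, one for each open $V\subset U$, such that
$$\varphi_V(a_1,\dots,a_p)|_{V'}=\varphi_{V'}(a_1|_{V'},\dots,a_p|_{V'})\qquad\text{for }V'\subset V.$$
The composition laws of the categories $\aaa(V)$ satisfy this condition, and substitution preserves it. So $\CC(U)$ is a $B_\infty$-subalgebra of $\prod_{V\subset U}\CC(\aaa(V))$, and $\CC$ is a sheaf of $B_\infty$-algebras. We have $B_\infty$-morphisms
$$\rho_U\colon\CC(U)\lra\CC(\III_U),\qquad\varphi\longmapsto\varphi_U|_{\III_U},$$
and by the same condition they form a morphism of presheaves.

\begin{proposition}\label{flabby}
The $k$-sheaves $\aaa(I,J)$ are injective, and the sheaves $\CC^p$ are flabby.
\end{proposition}

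\begin{proof}
The functor $\Hom_k(-,\aaa(I,J))=\Hom_{\ooo_X}(-\otimes I,J)$ on $k$-sheaves is exact, which is the first claim. If $F$ and $E$ are $k$-sheaves with $E$ injective, then $\sHom_k(F,E)$ is flabby: a section over $U$ is a map to $E$ from the subsheaf $j_{U!}(F|_U)$ of $F$, and so it extends to $F$. Hence $\CC^p$ is a product of flabby sheaves, and is flabby.
\end{proof}

\subsection{The bar resolutions $\BB$ and $\BB'$}
Fix an open $U\subset X$. For the rest of this section all sheaves are on $U$, and $\aaa(I,J)$ stands for $\aaa(I,J)|_U$, which is again an injective $k$-sheaf.

A \emph{bimodule} $M$ is a family of $k$-sheaves $M(I,J)$, for $I,J\in\III$, with associative and unital actions
$$\aaa(J,J')\otimes M(I,J)\otimes\aaa(I',I)\lra M(I',J').$$
An example is $\aaa$ itself. Kernels and colimits of bimodules are formed componentwise. The exact functor $M\mapsto M(K,K')$ has an exact left adjoint, which sends a $k$-sheaf $F$ to the \emph{induced} bimodule
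$$L_{K,K'}F\colon(I,J)\longmapsto\aaa(K',J)\otimes F\otimes\aaa(I,K).$$
Inducing a generator of the category of $k$-sheaves, for all $K,K'$, gives a family of generators. So bimodules form a Grothendieck category, whose $\Hom$ and $\Ext$ we write without subscript.

Consider the following sums of induced bimodules, for $p\geq0$:
\begin{align*}
\BB_p(I,J)&=\bigoplus_{I_0,\dots,I_p\in\III}\aaa(I_p,J)\otimes\aaa(I_{p-1},I_p)\otimes\dots\otimes\aaa(I_0,I_1)\otimes\aaa(I,I_0),\\
\BB'_p(I,J)&=\bigoplus_{I_0,\dots,I_p\in\III_U}\aaa(I_p,J)\otimes\III(I_{p-1},I_p)\otimes\dots\otimes\III(I_0,I_1)\otimes\aaa(I,I_0).
\end{align*}
In the second line, the $p$ inner factors are constant sheaves. The bar differential
\begin{equation}\label{bar}
d(a_0\otimes\dots\otimes a_{p+1})=\sum_{i=0}^p(-1)^i\,a_0\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_{p+1}
\end{equation}
makes $\BB$ and $\BB'$ into complexes of bimodules, and for $p=0$ it defines augmentations to $\aaa$. Viewing morphisms of $\III_U$ as sections of $\aaa$ gives a chain map $\beta\colon\BB'\to\BB$ compatible with the augmentations. The adjunction above and \eqref{rep} give identifications of complexes
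\begin{equation}\label{ident}
\Hom(\BB,\aaa)=\CC(U),\qquad\Hom(\BB',\aaa)=\CC(\III_U),
\end{equation}
under which $\Hom(\beta,\aaa)$ is $\rho_U$.

\begin{proposition}\label{res}
Both $\BB$ and $\BB'$ are resolutions of $\aaa$.
\end{proposition}

\begin{proof}
Fix $I,J\in\III$. The augmented complex of $k$-sheaves $\BB(I,J)\to\aaa(I,J)$ is contracted by $b\mapsto1_J\otimes b$.

For $\BB'$ we check exactness at a point $x\in U$. Given $K\in\III_U$, let $T(K)$ be the complex of vector spaces with $T_{-1}(K)=\aaa(I,K)_x$, with
$$T_p(K)=\bigoplus_{I_0,\dots,I_p\in\III_U}\III(I_p,K)\otimes\III(I_{p-1},I_p)\otimes\dots\otimes\III(I_0,I_1)\otimes\aaa(I,I_0)_x$$
for $p\geq0$, and with differential \eqref{bar}. It is functorial in $K$. Since $K$ belongs to $\III_U$, it is contracted by $b\mapsto1_K\otimes b$.

Now take $K=J_V\in\III_V\subset\III_U$, where $V$ runs through the open neighbourhoods of $x$ in $U$. By \eqref{rep}, and because $J_V|_V=J|_V$, we have
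$$\colim_V\III(I_p,J_V)=\aaa(I_p,J)_x,\qquad\aaa(I,J_V)_x=\aaa(I,J)_x.$$
Both identifications are given by taking germs at $x$, so they respect composition. Hence the stalk at $x$ of the augmented complex $\BB'(I,J)\to\aaa(I,J)$ is $\colim_VT(J_V)$. This is a filtered colimit of exact complexes, and so it is exact.
\end{proof}

\subsection{The sections of $\CC$}

\begin{proposition}\label{qis}
The map $\rho_U\colon\CC(U)\to\CC(\III_U)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
An adjunction between exact functors extends to $\Ext$ groups. So, by Proposition \ref{flabby},
$$\Ext^n(L_{K,K'}F,\aaa)=\Ext^n_{k\text{-sheaves}}(F,\aaa(K,K'))=0\qquad\text{for }n>0.$$
As $\Ext^n(-,\aaa)$ turns sums into products, all $\BB_p$ and $\BB'_p$ are acyclic for $\Hom(-,\aaa)$. By Proposition \ref{res}, $\beta$ is thus a map between two $\Hom(-,\aaa)$-acyclic resolutions of $\aaa$, lifting the identity. Therefore both complexes in \eqref{ident} compute $\Ext^*(\aaa,\aaa)$, and $\rho_U=\Hom(\beta,\aaa)$ induces the identity of this space.
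\end{proof}

\section{Local to global spectral sequence}

We can now state the result in full. Write $HH^q(U)=H^q\CC(\III_U)$ for the Hochschild cohomology of $(U,\ooo_U)$.

\begin{theorem}\label{main}
Let $(X,\ooo_X)$ be a ringed space over $k$, for instance a $k$-scheme. The sheaf of $B_\infty$-algebras $\CC$ of \S\ref{thesheaf} has the following properties.
\begin{enumerate}
\item For every open $U\subset X$, we have $\CC(U)\cong\CC(U,\ooo_U)$ in the homotopy category of $B_\infty$-algebras.
\item For every open $U\subset X$, we have $H^i(U,\CC^p)=0$ for $i>0$ and all $p$, and $R\Gamma(U,\CC)=\CC(U)$.
\item The cohomology sheaf $\mathbf{H}^q\CC$ is the sheafification of $U\mapsto HH^q(U)$, and there is a first quadrant spectral sequence
$$E_2^{p,q}=H^p(X,\mathbf{H}^q\CC)\Rightarrow H^{p+q}\CC(X)=HH^{p+q}(X).$$
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{qis} together with \eqref{defU}. Part (2) holds because $\CC$ is a bounded below complex of flabby sheaves (Proposition \ref{flabby}). The description of $\mathbf{H}^q\CC$ follows from Proposition \ref{qis}, the maps $\rho_U$ being compatible with restriction. The hypercohomology spectral sequence \cite[\S 2.4]{Grothendieck} has the stated $E_2$-term and converges to the cohomology of $R\Gamma(X,\CC)$, which is $\CC(X)$ by (2).
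\end{proof}

\begin{remark}\label{small}
Like $\CC(X,\ooo_X)$ itself, our sheaf is formed in the enlarged universe of \S\ref{def}, whereas the sheaf of \cite{Lowen} is small for the original universe. If smallness is wanted, it can be arranged afterwards. For a scheme, the spaces $HH^q(U)$ are small, since they can be computed from a basis of affine opens \cite[Theorem 7.3.1]{LV}. For every $U$, choose a cocycle in each class of each $H^q\CC(U)$, a primitive of each coboundary in $\CC(U)$, and an extension to $X$ of each element of each $\CC^p(U)$. Close the set of chosen cocycles under linear combinations, the $B_\infty$-operations, restriction, glueing, and passage to the chosen primitives and extensions. This is a small set of partially defined operations. Their arities are less than $\kappa$, for any small infinite regular cardinal $\kappa$ exceeding the number of opens of $X$. So the closure $\CC'$ is reached in $\kappa$ steps and is small. By construction, $\CC'\subset\CC$ is a flabby subsheaf of $B_\infty$-algebras, and each $H^q\CC'(U)\to H^q\CC(U)$ is surjective and injective. Hence Theorem \ref{main} holds for $\CC'$ as well.
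\end{remark}

\end{document}
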